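\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
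\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}

\title[Pseudoeffective sheaves of slope zero]{Pseudoeffective sheaves of slope zero and invariants of the holonomy group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 32J25, 53C07, 13A50}
\keywords{positivity of vector bundles, stability, holonomy, nonvanishing}

\begin{document}

\begin{abstract}
A polystable reflexive sheaf of slope zero on a normal compact K\"ahler space is pseudoeffective if and only if one of its symmetric powers has a unitary flat direct summand. This contains the flatness criterion of H\"oring and Peternell and its later refinements. For semistable sheaves the statement fails, because of Nagata's counterexample to Hilbert's fourteenth problem. On normal projective varieties we replace it by a necessary and sufficient asymptotic condition.
\end{abstract}

\maketitle

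\section{Introduction}

\subsection{Main result}
Let $(X,\omega)$ be a normal compact K\"ahler space of dimension $n\geq 2$, for instance a normal projective variety with an ample line bundle $H$. Let $\sE$ be a stable reflexive sheaf of slope zero on $X$. Such a sheaf is certainly pseudoeffective if it is \emph{unitary flat}, that is, given on $X_\reg$ by a unitary representation of $\pi_1(X_\reg)$. H\"oring and Peternell \cite[Thm.1.1]{HP19} proved a converse on mildly singular projective varieties, assuming in particular that all the reflexive symmetric powers $S^{[l]}\sE$ are stable. Some assumption is needed: on a K3 surface the bundle $\sE=S^2\Omega_X$ is stable and not flat, but it is pseudoeffective because $S^2\sE$ contains $\sO_X$. Here too the pseudoeffectivity comes from a flat sheaf, which now lies in a symmetric power. We prove that there is never any other reason.

A polystable sheaf $\sE$ has a Hermite--Einstein connection over the locus $X_0\subset X_\reg$ where it is locally free. Fix $x\in X_0$, and let $N\subset \GL(E_x)$ be the Zariski closure of the restricted holonomy group.

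\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a normal compact K\"ahler space, and let $\sE$ be a polystable reflexive sheaf of rank $r$ and slope zero. The following are equivalent:
\begin{enumerate}[(a)]
\item $\sE$ is pseudoeffective (cf. Definition \ref{def:psef});
\item for some $m\geq 1$ the sheaf $S^{[m]}\sE$ has a non-zero unitary flat direct summand;
\item for some $m\geq 1$ we have $(S^mE_x)^N\neq 0$.
\end{enumerate}
If $\sE$ is stable, one can take for $m$ an integer that depends only on $r$.
\end{theorem}

The first results in this direction, in small rank, are due to Nakayama and Druel (see \cite[Thm.6.1]{Dru18}). After \cite{HP19}, Campana, Cao and P\u aun \cite{CCP19} treated K\"ahler manifolds, assuming the stability of one symmetric power of order $l>r$. Gachet \cite{Gac20} treated projective klt varieties, with $l\geq 6$. Recently Langer \cite{Lan26} showed that the stability of $S^{[2]}\sE$ suffices in the theorem of H\"oring and Peternell. These criteria require a stable symmetric power, which is a severe restriction on the holonomy. (For a stronger notion of pseudoeffectivity see \cite{CDM26}.) Theorem \ref{thm:main} allows every holonomy group and all normal singularities, and it gives the flatness criterion in the following form.

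\begin{corollary}\label{cor:flat}
Let $\sE$ be a pseudoeffective reflexive sheaf of slope zero on a normal compact K\"ahler space $X$. If $S^{[l]}\sE$ is stable for one $l\geq 2$, then $\sE$ is unitary flat. If moreover $X$ is projective and klt, then $\sE$ becomes a numerically flat vector bundle on a quasi-\'etale Galois cover.
\end{corollary}

As an example outside the range of the corollary, take a compact Ricci-flat K\"ahler manifold with holonomy $\mathrm{SU}(n)$. The invariants of $\mathrm{SL}_n$ on $\bigwedge^2\C^n$ are constant for odd $n$, and generated by the Pfaffian for even $n$. So $\Omega^2_X$ is pseudoeffective exactly when $n$ is even.

The proof of Theorem \ref{thm:main} does not use restricted base loci. We view a positively curved singular metric on $\sO_{\PP(\sE)}(1)$ as a function on the total space of $\sE^*$ and prove a Bochner principle for such functions:

\begin{proposition}\label{prop:bochner}
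In the situation of Theorem \ref{thm:main}, let $u$ be a plurisubharmonic function on the total space of $\sE^*|_{X_0}$ such that $u(tv)=u(v)+\log|t|$ for $t\in\C$. Then $u$ is invariant under parallel transport, and its restriction to $E_x^*$ is invariant under the complex group $N$.
\end{proposition}

For holomorphic tensors this is the classical Bochner principle. A version for pseudoeffective line subsheaves of tensor bundles is due to Campana, Demailly and Peternell \cite{CDP15}.

\subsection{Numerical dimension}
In the projective case the invariants of $N$ also govern the number of twisted symmetric tensors.

\begin{theorem}\label{thm:growth}
Let $X$ be a normal projective variety, and let $\sE$ be an $H$-polystable pseudoeffective reflexive sheaf of slope zero. Let $d$ be the Krull dimension of $\bigoplus_m (S^mE_x)^N$. Then for every $j\gg0$ we have
$$
0<\limsup_{m\to\infty}\ m^{1-d}\,h^0(X,S^{[m]}\sE\otimes H^{j})<\infty .
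$$
\end{theorem}

\subsection{Semistable sheaves}
One would like to extend Theorem \ref{thm:main} to semistable sheaves, with subsheaves in place of direct summands. This is impossible.

\begin{theorem}\label{thm:nagata}
On $\PP^1\times\PP^1$ there is a pseudoeffective vector bundle $\sE$ with trivial determinant, semistable with respect to $\sO(1,1)$, such that $H^0(S^m\sE)=0$ for all $m\geq1$. In particular no $S^m\sE$ with $m\geq 1$ has a non-zero unitary flat subsheaf.
\end{theorem}

What survives is that the symmetric powers contain subsheaves at bounded distance from being flat. For a stable reflexive sheaf $\sS$ of slope zero, with Hermite--Einstein curvature $R$, set
$$
\delta(\sS):=\frac{1}{4\pi^2\rk\sS}\int_{X_0}\tr(R\wedge R)\wedge\omega^{n-2},
$$
where $\omega\in c_1(H)$ is a Fubini--Study form. This number is non-negative, and zero exactly when $\sS$ is unitary flat. If $X$ is smooth in codimension two, as in \cite{HP19}, then
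\begin{equation}\label{eq:chern}
\delta(\sS)=\frac{(2c_2(\sS)-c_1(\sS)^2)\cdot H^{n-2}}{\rk \sS}.
\end{equation}

\begin{theorem}\label{thm:semistable}
Let $X$ be a normal projective variety, and let $\sE$ be an $H$-semistable reflexive sheaf of slope zero. Let $\delta_m$ be the minimum of $\delta(\sS)$ over the stable reflexive subsheaves $\sS\subset S^{[m]}\sE$ of slope zero. The following are equivalent:
\begin{enumerate}[(a)]
\item $\sE$ is pseudoeffective;
\item the sequence $(\delta_m)$ is bounded;
\item $\liminf_{m\to\infty}\delta_m/m^2=0$.
\end{enumerate}
\end{theorem}

By Remark \ref{rem:mumax} this settles the question for all sheaves with $\mu_{\max}(\sE)\leq0$. Unlike Theorem \ref{thm:main}, it is proved here only in the projective case. A much simpler criterion should not be expected: Nagata's conjecture on plane curves is equivalent to the non-pseudoeffectivity of certain semistable bundles on $\PP^1\times\PP^1$ (Remark \ref{rem:nagata}).

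\section{Notation, basic facts and proof of Proposition \ref{prop:bochner}}

Complex spaces are connected, stability means slope stability, and $\PP(\cdot)$ parametrises quotients. We set $dd^c=\frac i\pi\partial\bar\partial$, write psh for plurisubharmonic, and often omit pull-backs. A Zariski open set is \emph{big} if its complement has codimension at least two. Sections of reflexive sheaves extend from big open sets.

Let $\sE$ be a reflexive sheaf of rank $r$ on $X$. Let $X_0\subset X_\reg$ be any big open set on which $\sE$ is locally free, and let $V$ be the total space of $\sE^*|_{X_0}$. Choose a projective resolution $\mu:Y\to X$, isomorphic over $X_0$, such that $D:=Y\setminus X_0$ is a simple normal crossing divisor and $\mu^*(\sE^*)/\mathrm{torsion}$ is locally free. Let $\hat\sE$ be the dual of this bundle. Then $\mu_*S^m\hat\sE=S^{[m]}\sE$ for all $m$. We denote by $\zeta$ the tautological class on $\PP(\hat\sE)$.

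\begin{definition}\label{def:psef}
For $\epsilon\geq0$, an \emph{$\epsilon$-potential} of $\sE$ is a quasi-psh function $u\not\equiv-\infty$ on $V$ such that $u(tv)=u(v)+\log|t|$ and $dd^cu\geq-\epsilon\omega$. The sheaf $\sE$ is \emph{pseudoeffective} if it has a $0$-potential.
\end{definition}

\begin{lemma}\label{lem:extend}
Every $\epsilon$-potential extends to the total space of $\hat\sE^*$. Thus the $\epsilon$-potentials correspond to the singular metrics on $\sO_{\PP(\hat\sE)}(1)$ with curvature at least $-\epsilon\omega$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ generate $\sE^*$ on an open set $B\subset X$ where $\omega=dd^c\psi$. The function $(y,t)\mapsto u(\sum t_iv_i(y))+\epsilon\psi(y)$ is psh on a big open subset of the normal space $B\times\C^k$. By \cite{GR56} it is locally bounded above on $B\times\C^k$. The $v_i$ generate $\hat\sE^*$, so $u$ is locally bounded above on the total space of $\hat\sE^*$ and therefore extends.
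\end{proof}

So $\sE$ is pseudoeffective if and only if $\zeta$ is. If $X$ is projective, $\zeta+aH$ is big for $a\gg0$. The condition then says that $H^0(X,S^{[m]}\sE\otimes H^j)\neq0$ for pairs of positive integers with $j/m$ arbitrarily small, which is \cite[Defn.2.1]{HP19}.

Let $s_D$ be the canonical section of $\sO_Y(D)$. Set $\ell:=-\log|s_D|^2$, for a smooth metric chosen so that $\ell\geq1$. The next lemma uses only that $\omega$ is a closed semipositive form on $Y$, positive on $Y\setminus D$, and that $\omega^{n-1}$ restricts to zero on the components of $D$.

\begin{lemma}\label{lem:liouville}
There are smooth functions $\chi_t$ with compact support in $Y\setminus D$, equal to $1$ on $\{\ell\leq t\}$, such that
$$
\lim_{t\to\infty}\int \ell^4\,d\chi_t\wedge d^c\chi_t\wedge\omega^{n-1}=0 .
$$
Every smooth subharmonic function $f$ on $Y\setminus D$ with $0\leq f\leq c\ell^2$ is constant.
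\end{lemma}

\begin{proof}
Let $z$ be a local equation of a component of $D$. The smooth form $i\,dz\wedge d\bar z\wedge\omega^{n-1}$ is non-negative and vanishes along $z=0$, so it is $O(|z|^2)$. By Cauchy--Schwarz, $d\ell\wedge d^c\ell\wedge\omega^{n-1}$ is bounded by a smooth volume form on $Y$. Since $\ell^4$ is integrable, we can take $\chi_t=\chi(\ell-t)$ for a fixed cut-off function $\chi$. For the second assertion, integration by parts in $\int\chi_t^2f\,dd^cf\wedge\omega^{n-1}\geq0$ gives
$$
\int\chi_t^2\,df\wedge d^cf\wedge\omega^{n-1}\leq4\int f^2\,d\chi_t\wedge d^c\chi_t\wedge\omega^{n-1}\longrightarrow0. \qedhere
$$
\end{proof}

\subsection{Hermite--Einstein metrics and holonomy groups}
A smooth metric $h$ on $\sE|_{X_0}$ is \emph{moderate} if $e^{-c\ell}\hat h\leq h\leq e^{c\ell}\hat h$ for a smooth metric $\hat h$ on $\hat\sE$ and some $c>0$. This condition is unchanged if $\hat \sE$ is modified meromorphically along $D$, so it passes to duals, tensor products and direct summands. We call $h$ \emph{Hermite--Einstein} if its curvature satisfies $R\wedge\omega^{n-1}=0$. We use the following extension of the theorems of Donaldson, Uhlenbeck--Yau and Bando--Siu; see also \cite{Che25}.

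\begin{theorem}\cite[Thm.1.2]{CGNPPW}\label{thm:HE}
A polystable reflexive sheaf of slope zero on a normal compact K\"ahler space has a moderate Hermite--Einstein metric with $\int_{X_0}|R|^2\omega^n<\infty$.
\end{theorem}

\begin{lemma}\label{lem:parallel}
Holomorphic sections are parallel for every moderate Hermite--Einstein metric. In particular two such metrics on a sheaf have the same Chern connection.
\end{lemma}

\begin{proof}
For a section $s$ the function $\log(1+|s|^2)$ is subharmonic and $O(\ell)$, hence constant. Thus $|\nabla s|^2=\Delta|s|^2=0$. For the second assertion apply this to the identity map.
\end{proof}

For the rest of this section $\sE$ carries a moderate Hermite--Einstein metric. Let $G\subset \mathrm U(E_x)$ be the closure of the holonomy group, and let $G_0$ be the restricted holonomy group. By the Ambrose--Singer theorem, its Lie algebra $\fg_0$ is spanned by the parallel transports to $x$ of the values of $R$. We give $\fg_0$ the Hilbert--Schmidt norm.

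Every finite-dimensional unitary $G$-module $W$ defines a Hermite--Einstein bundle on $X_0$. An irreducible module is a summand of some $E_x^{\otimes a}\otimes (E_x^*)^{\otimes b}$. The corresponding projector is parallel, hence holomorphic, and so it extends to the reflexive tensor product. Thus $W$ defines a reflexive sheaf $\sW$ on $X$ with a moderate metric, and submodules define direct summands. If $G_0$ acts trivially on $W$, then $\sW$ is unitary flat, since $\pi_1(X_0)=\pi_1(X_\reg)$.

For a general connection the restricted holonomy group need not be closed. In our situation it is:

\begin{lemma}\label{lem:closed}
The group $G_0$ is a compact normal subgroup of $G$. Hence $N$ is a connected reductive group with Lie algebra $\fg_0\otimes\C$.
\end{lemma}

\begin{proof}
The algebra $\fg_0$ is normalised by $G$. It is therefore the sum of a semisimple ideal of $\mathrm{Lie}(G)$ and a subspace of the centre, and we have to show that this subspace is rational.

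Let $G^\circ$ be the identity component of $G$. The \'etale cover $X_0'\to X_0$ with group $G/G^\circ$ extends to a finite cover $X'\to X$ with $X'$ normal. A basis of the character group of $G^\circ$ defines Hermite--Einstein line bundles $L_1,\dots,L_k$ on $X_0'$, with Chern forms $\alpha_i$. By Ambrose--Singer, the annihilator of $\fg_0$ in the real span of the characters is
$$
I:=\Big\{a\in\R^k\ \Big|\ \sum a_i\alpha_i=0\Big\}.
$$
As above, the $L_i$ extend to reflexive sheaves on $X'$ with moderate metrics. So they extend to line bundles $\hat L_i$ on a K\"ahler resolution $(Y',D')$ of $X'$, and $\alpha_i=\theta_i+dd^c\psi_i$ on $X_0'$, with $\theta_i\in c_1(\hat L_i)$ smooth and $\psi_i=O(\ell)$.

We claim that $a\in I$ if and only if $\sum a_ic_1(\hat L_i)$ lies in the real span of the components of $D'$. This is a rational condition, so the claim proves the lemma. If $a\in I$, the class restricts to zero in $H^2(X_0',\R)$, so it lies in that span. Conversely, if it lies in the span, the $dd^c$-lemma and the Poincar\'e--Lelong formula give $\sum a_i\alpha_i=dd^c\psi$ on $X_0'$ with $\psi=O(\ell)$. The function $\psi$ is harmonic for the pull-back of $\omega$. Lemma \ref{lem:liouville}, applied to $\psi^2$ on $Y'$, shows that $\psi$ is constant.
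\end{proof}

\subsection{Proof of Proposition \ref{prop:bochner}}
We may assume that $u$ is a $0$-potential.

\emph{Step 1. A closed positive form on $V$.}
Let $\sH\subset T_V$ be the horizontal distribution of the Chern connection; it is a smooth complex subbundle. Let $R^*$ be the curvature of $\sE^*$. A computation in a normal frame gives
$$
i\partial\bar\partial|v|^2=\gamma-\langle iR^*v,v\rangle ,
$$
where $\gamma$ is the semipositive form with kernel $\sH$ that restricts to the Euclidean form on the fibres. By the Hermite--Einstein equation,
$$
\Omega:=\gamma^r\wedge\omega^{n-1}=(i\partial\bar\partial|v|^2)^r\wedge\omega^{n-1},
$$
so $\Omega$ is positive and closed. Its product with a $1$-form vanishing on $\sH$ is zero, and for every $(1,1)$-current $T$ we have
\begin{equation}\label{eq:trace}
T\wedge\Omega=\tfrac1n\tr_\omega(T|_\sH)\,\gamma^r\wedge\omega^n .
\end{equation}
Since $d|v|^2$ vanishes on $\sH$, the form $\Omega_\beta:=\beta(|v|^2)\Omega$ is closed and positive for every smooth function $\beta\geq0$ with compact support.

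\emph{Step 2. The horizontal derivatives vanish.}
Fix $a\in\R$ and set $w:=\max(u+a,0)$. It suffices to prove the invariance of $w$ for all $a$. As a non-negative psh function, $w$ lies in $W^{1,2}_{\mathrm{loc}}$ and satisfies $dd^c(w^2)\geq2\,dw\wedge d^cw$. Testing against $\chi_t^2\Omega_\beta$ yields
$$
\int\chi_t^2\,dw\wedge d^cw\wedge\Omega_\beta\leq-2\int\chi_tw\,d\chi_t\wedge d^cw\wedge\Omega_\beta .
$$
By Cauchy--Schwarz the left hand side is therefore at most $4\int w^2d\chi_t\wedge d^c\chi_t\wedge\Omega_\beta$. Since the metric is moderate, Lemma \ref{lem:extend} gives $w\leq c\ell$ on the support of $\Omega_\beta$. The fibre integral of $\beta(|v|^2)\gamma^r$ is constant, so the bound tends to zero by Lemma \ref{lem:liouville}. Hence $dw\wedge d^cw\wedge\Omega=0$, and by \eqref{eq:trace} the form $dw$ vanishes on $\sH$ almost everywhere.

\emph{Step 3. The derivatives along the complexified curvature vanish.}
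By Step 2 we have $d^cw\wedge\Omega=0$, and thus $dd^cw\wedge\Omega=0$. As $dd^cw$ is positive, \eqref{eq:trace} shows that its whole restriction to $\sH$ is zero. Let $Z_j$ be the horizontal lift of a coordinate field $\partial_j=\partial/\partial z_j$. In the sense of distributions,
$$
0=d(\partial w)(Z_j,\bar Z_k)=-\bar Z_k(Z_jw)-[Z_j,\bar Z_k]^{1,0}w=-[Z_j,\bar Z_k]^{1,0}w .
$$
The field $-[Z_j,\bar Z_k]^{1,0}$ is the vertical linear field $v\mapsto R^*(\partial_j,\bar\partial_k)v$. Since $w$ is real, it is annihilated by the real part of every complex multiple of this field.

\emph{Step 4. Conclusion.}
A distribution annihilated by a smooth real vector field is invariant under its flow. For a psh function the invariance holds at every point, because the function equals its essential upper limit everywhere. So by Step 2, $w$ is invariant under parallel transport. By Step 3 it is invariant on every fibre under $\exp(tR^*(\partial_j,\bar\partial_k))$, for all $t\in\C$. Transported to $x$, these one-parameter groups generate $N$, by Ambrose--Singer and Lemma \ref{lem:closed}. \qed

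\section{Polystable sheaves with pseudoeffective tautological class}

\subsection{Proof of Theorem \ref{thm:main}}
We regard $S^mE_x$ as the space of forms of degree $m$ on $E_x^*$.

(a) $\Rightarrow$ (c). Let $u$ be a $0$-potential. By Proposition \ref{prop:bochner} there is a vector $v\in E_x^*$ with $u(v)>-\infty$, and $u$ is constant on the orbit $Nv$. Since $u$ is upper semicontinuous and $u(0)=-\infty$, we have $0\notin\overline{Nv}$. The invariants of a reductive group separate disjoint closed invariant algebraic sets. Hence some homogeneous $N$-invariant of positive degree is non-zero at $v$.

(c) $\Rightarrow$ (b). Since $G$ normalises $N$, the space $(S^mE_x)^N$ is a $G$-submodule, and $G_0$ acts trivially on it. It defines a unitary flat direct summand of $S^{[m]}\sE$.

(b) $\Rightarrow$ (a). If $(e_k)$ is a local flat unitary frame of the summand, then $\frac1{2m}\log\sum_k|e_k(v)|^2$ is independent of the frame and defines a $0$-potential.

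Suppose now that $\sE$ is stable and that (c) holds. Then $E_x$ is an irreducible $G$-module. Write $N=Z\cdot N'$, with $Z$ the connected centre and $N'$ semisimple. The weight spaces $E_1,\dots,E_s$ of $Z$, with characters $\tau_1,\dots,\tau_s$, are permuted transitively by $G$. Choose a non-constant $N$-invariant that is multihomogeneous for this decomposition, and multiply its translates by one element of $G$ for each permutation that occurs. The product is an $N$-invariant of multidegree $(d,\dots,d)$ with $d>0$. As $Z$ is connected, it follows that $\prod\tau_i=1$.

Let $T$ be the torus acting on each $E_i$ by a scalar $t_i$, with $\prod t_i=1$. We have shown that $T\cdot N'$ contains $N$ and still has a non-constant invariant. There are finitely many semisimple Lie algebras of dimension at most $r^2$, each with finitely many representations of dimension at most $r$. So the groups $T\cdot N'$ that arise form finitely many conjugacy classes in $\GL_r$. Choose for each class the degree of a non-constant homogeneous invariant, and let $m$ be a common multiple of these degrees. \qed

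\subsection{Proof of Corollary \ref{cor:flat}}
A destabilising subsheaf of $\sE$ would give one of $S^{[l]}\sE$, so $\sE$ is stable. Since $S^{[l]}\sE$ is indecomposable, the $G$-module $S^lE_x^*$ is irreducible. For an orthonormal basis $(\xi_k)$ of $\fg_0$ set
$$
q(v):=\sum_k|\langle\xi_kv,v\rangle|^2,\qquad v\in E_x^* .
$$
The $G$-invariant polynomial $q(v)|v|^{2l-4}$ has bidegree $(l,l)$, so it corresponds to an invariant Hermitian form on $S^lE_x^*$. By Schur's lemma $q(v)=c|v|^4$ for a constant $c$.

By Theorem \ref{thm:main} some $N$-orbit closure does not contain $0$. Following Kempf and Ness \cite{KN79}, take a vector $v_0$ of minimal length in it. Differentiating $|\exp(it\xi_k)v_0|^2$ at $t=0$ gives $q(v_0)=0$. Hence $c=0$, so $\fg_0=0$ and $\sE$ is unitary flat.

A projective klt variety has a quasi-\'etale Galois cover $\tilde X$ such that flat bundles on $\tilde X_\reg$ extend to flat bundles on $\tilde X$ \cite[Thm.1.14]{GKP16}. The extension of the pull-back of $\sE$ is unitary, hence numerically flat. \qed

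\section{Proof of Theorem \ref{thm:growth}}\label{sec:vanishing}

From now on $X$ is projective. Passing to a multiple, we assume that $H$ is very ample and that $\omega$ is its Fubini--Study form. Reflexive tensor products of polystable sheaves are polystable (see e.g. \cite{Che25}), and the same holds for semistability.

We first justify the properties of $\delta$ stated in the introduction. By Lemma \ref{lem:parallel} it is well defined. Since $R\wedge\omega^{n-1}=0$, the integrand is a positive constant times $|R|^2\omega^n$. A flat unitary metric is moderate, by Lemma \ref{lem:extend} for the sheaf and its dual. So $\delta(\sS)=0$ if and only if $\sS$ is unitary flat. If $X$ is smooth in codimension two, almost every linear surface section lies in the smooth locus where $\sS$ is locally free. As $|R|^2$ is integrable, averaging over these surfaces (Crofton's formula) gives \eqref{eq:chern}.

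Let $\sE$ be polystable of slope zero, and let $Q$ be an irreducible $G$-module. The associated sheaf $\sQ$ is polystable of slope zero, and simple by Lemma \ref{lem:parallel}, hence stable. The irreducible $G_0$-modules occurring in $Q$ are conjugate under $G$ and have the same multiplicity. In particular their highest weights have the same length, which we denote by $|Q|$. Note that $|Q^*|=|Q|$.

The main point of the next statement is the vanishing theorem (2). It is a quantitative relative of Langer's criterion for line bundles on flag bundles \cite{Lan26}.

\begin{proposition}\label{prop:linear}
There is a constant $c>0$ such that for every irreducible $G$-module $Q$:
\begin{enumerate}
\item $c^{-1}|Q|^2\leq\delta(\sQ)\leq c|Q|^2$;
\item if $H^0(X,\sQ\otimes H^j)\neq0$, then $|Q|\leq cj$;
\item if $j\geq c(|Q|+1)$, then $\sQ\otimes H^j$ is generically generated by global sections.
\end{enumerate}
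\end{proposition}

\begin{proof}
(1) The form $R$ takes values in the bundle associated with $\fg_0$. So for a $G$-invariant positive semidefinite form $b$ on $\fg_0$ the integral $\int|R|_b^2\,\omega^n$ is defined. It is finite and linear in $b$, and by Ambrose--Singer it is positive for $b\neq0$. By compactness it is comparable to $\tr b$. For $b(\xi,\xi')=-\tr_Q(\xi\xi')/\dim Q$ the integral is a fixed multiple of $\delta(\sQ)$. Moreover $\tr b$ is the Casimir eigenvalue $\langle\lambda,\lambda+2\rho\rangle$ of a highest weight $\lambda$, which is comparable to $|\lambda|^2$ on the set of dominant integral weights.

For (2) and (3) we separate the flat part of $Q$. Divide the dominant cone of $G_0$ into pointed rational cones. Gordan's lemma gives finitely many dominant weights such that every dominant weight $\lambda$ is a sum of $m$ of them, with $c_0^{-1}|\lambda|\leq m\leq c_0|\lambda|$ for a constant $c_0$. Fix a $G$-module $W$ containing the corresponding $G_0$-modules. Multiplying highest weight vectors shows that $U:=\Hom_{G_0}(S^mW,Q)$ is non-zero for such an $m$. The evaluation map $S^mW\otimes U\to Q$ is $G$-equivariant and therefore surjective. Thus
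\begin{equation}\label{eq:summand}
Q\text{ is a summand of }S^mW\otimes U,\qquad c_0^{-1}|Q|\leq m\leq c_0|Q|,
\end{equation}
and the sheaf $\sU$ associated with $U$ is unitary flat.

(3) The quasi-projective manifold $X_0$ has a complete K\"ahler metric. Given $y\in X_0$, let $(s_i)$ be a basis of the sections of $H$ vanishing at $y$. The $L^2$-estimates \cite{Dem82}, with the weight $n\log\sum|s_i|^2$, show that $K_{X_0}\otimes\sU\otimes H^{n+1}$ is generated at $y$ by its sections on $X_0$. Choose $a>0$ such that $\sW\otimes H^a$ is globally generated and $aH-K_X$ is effective. By \eqref{eq:summand}, $\sQ\otimes H^j$ is generically generated for $j\geq a(m+1)+n+1$.

(2) Suppose that there are non-zero sections $s_k$ of $\sQ_k\otimes H^{j_k}$ with $|Q_k|>kj_k$. By stability and Lemma \ref{lem:parallel} we have $j_k\geq1$. Take $m_k$ and $U_k$ as in \eqref{eq:summand}; then $m_k\to\infty$ and $j_k/m_k\to0$. For $y\in X_0$ and a linear map $p$ from the fibre $W_y$ of $\sW$ to $W$, set
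$$
u_k(y,p):=\frac1{m_k}\log\big|(S^{m_k}p\otimes 1)\,s_k(y)\big| .
$$
Since $\sU_k$ is unitary flat, $u_k$ is a $(j_k/m_k)$-potential of the fixed sheaf $\sW\otimes W^*$. We use Lemma \ref{lem:extend} and the compactness of normalised quasi-psh functions on a compact manifold. After adding constants and passing to a subsequence, the $u_k$ converge almost everywhere to a $0$-potential $u$.

By Fubini there is a point $y$ such that $u_k(y,\cdot)$ converges to $u(y,\cdot)>-\infty$ almost everywhere. Identify $W_y$ with $W$ by parallel transport. For $p,p'\in\GL(W)$ we have
$$
u_k(y,p')\leq u_k(y,p)+\log\|p'p^{-1}\| .
$$
So the $u_k(y,\cdot)$ are equicontinuous on $\GL(W)$ and converge there locally uniformly. The limit is psh and equals $u(y,\cdot)$ almost everywhere, hence everywhere. Proposition \ref{prop:bochner} gives $u(y,g)=u(y,1)$ for $g\in N$. Viewing $v_k:=s_k(y)$ as a non-zero vector of $Q_k$, we obtain
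\begin{equation}\label{eq:limit}
\frac1{m_k}\log\frac{|gv_k|}{|v_k|}\longrightarrow0\qquad\text{locally uniformly in }g\in N.
\end{equation}

Let $\nu_k$ be the common multiplicity of the irreducible $G_0$-modules in $Q_k$. They all occur in $S^{m_k}W$, so $\dim Q_k\leq\nu_k\dim S^{m_k}W$. Choose a unit vector $\xi_k\in\fg_0$ such that $i\xi_k$ acts on a highest weight vector by $|Q_k|$. Schur's lemma gives
$$
\int_G\frac{|\exp(i\,\mathrm{Ad}_g\xi_k)v_k|^2}{|v_k|^2}\,dg=\frac{\tr_{Q_k}\exp(2i\xi_k)}{\dim Q_k}\geq\frac{e^{2|Q_k|}}{\dim S^{m_k}W}\geq\frac{e^{2m_k/c_0}}{\dim S^{m_k}W}.
$$
The last denominator is polynomial in $m_k$, and the elements $\exp(i\,\mathrm{Ad}_g\xi_k)$ lie in a fixed compact subset of $N$. This contradicts \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Theorem \ref{thm:main} we have $d\geq1$. For $j\geq c$, Proposition \ref{prop:linear}(3) gives $h^0(S^{[m]}\sE\otimes H^j)\geq\dim(S^mE_x)^N$, and the lower bound follows.

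For the upper bound, take a general point $y$. By \cite{Fle84}, $\sE$ is semistable on the general complete intersection curve $C\ni y$ of some fixed large degree. Then every summand $\sQ$ of every $S^{[m]}\sE$ is semistable of degree zero on $C$. A section of $\sQ\otimes H^j$ vanishing at $y$ to order greater than $jH\cdot C$ vanishes on all these curves, so it is zero. Hence $h^0(\sQ\otimes H^j)\leq c_j\rk\sQ$, with $c_j$ independent of $Q$. By Proposition \ref{prop:linear}(2) only finitely many $N$-isotypic components of $\bigoplus_m S^mE_x$ contribute. Each is a finitely generated module over the ring of invariants, so its Hilbert function is $O(m^{d-1})$.
\end{proof}

\section{Semistable sheaves}

The following construction brings a semistable sheaf within reach of Proposition \ref{prop:linear}. The idea of producing subsheaves of symmetric powers from multiplier ideals is taken from \cite{CCP19}.

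\begin{proposition}\label{prop:subsheaf}
Let $\sE$ be a pseudoeffective semistable reflexive sheaf of slope zero on $X$. There is an integer $j$ such that, for every $m>n$, the sheaf $S^{[m]}\sE$ has a stable reflexive subsheaf $\sS$ of slope zero with $\Hom(\sS,H^j)\neq0$.
\end{proposition}

\begin{proof}
Let $\pi:P=\PP(\hat\sE)\to Y$ be the projection. Fix an ample divisor $A$ on $Y$ such that $L:=\zeta+A$ is very ample and $B:=K_Y+\det\hat\sE+(n+r+1)A$ is ample. Given $m>n$, choose a rational $\epsilon>0$ with
\begin{equation}\label{eq:epsilon}
2\epsilon\,(A\cdot H^{n-1})\rk S^m\hat\sE<1 .
\end{equation}
Since $\zeta$ is pseudoeffective, there is an effective $\Q$-divisor $\Delta\sim_\Q(m-n-1)\zeta+\epsilon L$. Let $\sJ$ be its multiplier ideal. We have $\dim P=n+r-1$ and
$$
m\zeta+B-L\sim_\Q K_P+(n+r-1)L+\Delta+(1-\epsilon)L .
$$
By Nadel vanishing and Castelnuovo--Mumford regularity, $\sO_P(m\zeta+B-L)\otimes\sJ$ is globally generated \cite[Prop.9.4.26]{Laz04}. In particular
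$$
\sF:=\pi_*(\sO_P(m\zeta)\otimes\sJ)\subset S^m\hat\sE
$$
is non-zero.

\emph{Step 1. The sheaf $\sF$ has slope zero.}
Let $C\subset X_0$ be a general complete intersection curve on which $\sE$ is semistable \cite{Fle84}. On $P_C=\PP(\sE|_C)$ the class $\zeta$ is nef and $\zeta^r=0$. Multiplier ideals \cite[Ex.9.5.9]{Laz04} and direct images commute with restriction to general members of free linear systems on $Y$. Hence
$$
\sF|_C=\pi_*\big(\sO_{P_C}(m\zeta)\otimes\sJ(\Delta|_{P_C})\big).
$$
On $P_C$ the class
$$
m\zeta-K_{P_C/C}-\Delta+2\epsilon A\equiv(n+r+1-\epsilon)\zeta+\epsilon A
$$
is ample. So $m\zeta-K_{P_C/C}$ has a singular metric with multiplier ideal $\sJ(\Delta|_{P_C})$ and curvature at least $-2\epsilon\pi^*\theta$, where $\theta$ is a smooth form in $c_1(A|_C)$.

For a line bundle $(M,h)$ with semipositive curvature current, the $L^2$-metric on $\pi_*(K_{P_C/C}\otimes M\otimes\sJ(h))$ is semipositively curved \cite{PT18}, \cite[Thm.21.1]{HPS18}. We apply this over discs in $C$, after twisting by a potential of $2\epsilon\theta$. It follows that $\det\sF|_C$ has a metric with curvature at least $-2\epsilon(\rk\sF)\theta$. Thus the integer $c_1(\sF)\cdot H^{n-1}$ is greater than $-1$ by \eqref{eq:epsilon}. It is non-positive because $S^{[m]}\sE$ is semistable, so it is zero.

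Consequently $(\mu_*\sF)^{**}\subset S^{[m]}\sE$ is semistable of slope zero. Let $\sS$ be a stable reflexive subsheaf of it of slope zero. On a big open subset of $X_0$ we have $\sS\subset\sF$.

\emph{Step 2. A multisection of bounded height.}
Let $\tilde P\to P$ be a log resolution of $\sJ$, with $\sJ\sO_{\tilde P}=\sO(-\Gamma)$. Set $\eta:=m\zeta-\Gamma$ and $M:=\eta+B$. Then $M-L$ is free. So $M$ is free and big, and it has degree $e>0$ on the general fibre of $\tilde P\to Y$.

Recall Siu's criterion \cite[Thm.2.2.15]{Laz04}: if $M_1,M_2$ are nef divisors on a projective variety of dimension $k$ and $M_1^k>kM_1^{k-1}\cdot M_2$, then $M_1-M_2$ is big. On the preimage of a general curve $C$ the divisor $\zeta$ is not big, so neither is $\eta=M-B$. Therefore
\begin{equation}\label{eq:height}
M^r\cdot H^{n-1}\leq r\,M^{r-1}\cdot B\cdot H^{n-1}=re\,(B\cdot H^{n-1}).
\end{equation}
Let $X'\subset\tilde P$ be the intersection of $r-1$ general members of $|M|$. It is smooth and irreducible, and $g:X'\to X$ is generically finite of degree $e$. Since $X'$ is general, the evaluation map $\sF\otimes\sO_{\tilde P}\to\sO_{\tilde P}(\eta)$ induces a non-zero map
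\begin{equation}\label{eq:eval}
\sS\longrightarrow g_*\sO_{X'}(\eta)
\end{equation}
over a big open subset of $X_0$. Fix an integer $a$ with $aH^n>nr\,(B\cdot H^{n-1})$; it does not depend on $m$. By \eqref{eq:height} and Siu's criterion, $aH-M$ is big on $X'$. Hence so is $aH-\eta$.

\emph{Step 3. Duality.}
Write $aH-\eta$ on $X'$ as the sum of an ample and an effective $\Q$-divisor $\Delta'$. By the global and the relative Nadel vanishing theorem, the sheaf
$$
g_*\big(\sO_{X'}(K_{X'}+aH-\eta)\otimes\sJ(\Delta')\big)\otimes H^n
$$
is $0$-regular. Thus $g_*\sO_{X'}(K_{X'}-\eta)\otimes H^{a+n}$ is generically generated by global sections. Over $X_0$ the trace defines a pairing
$$
g_*\sO_{X'}(\eta)\otimes g_*\sO_{X'}(K_{X'}-\eta)\longrightarrow\sO_X(K_X),
$$
which is perfect where $g$ is finite \'etale. Pairing \eqref{eq:eval} with a suitable section gives a non-zero map $\sS\to\sO_X(K_X)\otimes H^{a+n}$ on a big open set, hence on $X$. Choose $a'$ such that $a'H-K_X$ is effective, and take $j=a+a'+n$.
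\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semistable}]
We apply Section \ref{sec:vanishing} to the polystable sheaf $\sE^{\mathrm{gr}}$, the direct sum of the reflexive hulls of the Jordan--H\"older factors of $\sE$. On a big open set, $S^{[m]}\sE$ has a filtration with graded sheaf $S^{[m]}\sE^{\mathrm{gr}}$. So a stable reflexive subsheaf $\sS\subset S^{[m]}\sE$ of slope zero maps non-trivially, hence isomorphically, to one of the finitely many stable summands $\sQ$ of $S^{[m]}\sE^{\mathrm{gr}}$.

If $\sE$ is pseudoeffective, take $\sS\simeq\sQ$ as in Proposition \ref{prop:subsheaf}. Proposition \ref{prop:linear} gives $|Q|=|Q^*|\leq cj$, and then $\delta_m\leq c^3j^2$ for all $m>n$. Thus (a) implies (b), which clearly implies (c). Finally, by parts (1) and (3) of Proposition \ref{prop:linear}, the sheaf $S^{[m]}\sE\otimes H^j$ has a non-zero section as soon as $j\geq c(\sqrt{c\,\delta_m}+1)$. So (c) implies (a).
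\end{proof}

\begin{remark}\label{rem:mumax}
Suppose only that $\mu_{\max}(\sE)\leq0$. If the inequality is strict, $\sE$ is not pseudoeffective. Otherwise $\sE$ is pseudoeffective if and only if its maximal destabilising subsheaf $\sE_1$ is. Indeed, a non-zero section of $S^{[m]}\sE\otimes H^j$ gives, on a big open set, a non-zero section of some $S^{m-k}\sE_1\otimes S^k(\sE/\sE_1)\otimes H^j$. Comparing slopes shows that $k=O(j)$. Embedding $\sE/\sE_1$ into a sum of copies of $H^a$, we obtain a non-zero section of $S^{[m-k]}\sE_1\otimes H^{j+ak}$.
\end{remark}

We turn to the counterexample. The group action and the description of its invariants below are Nagata's \cite{Nag59}; see also \cite{Muk01}. Let $X=\PP^1\times\PP^1$, $H=\sO(1,1)$ and $\Lambda=\sO(1,-1)$. Let $p_1,\dots,p_s\in\C^3$ represent distinct, non-collinear points of $\PP^2$, and set
$$
U:=\Big\{t\in\C^s\ \Big|\ \sum t_ip_i=0\Big\}.
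$$
Let $a,b$ be positive integers with $h^1(X,\Lambda^b)=b^2-1\geq s-3$. Choose a class $(e_1,\dots,e_s)\in H^1(X,\Lambda^b)\otimes U$ such that the induced map $H^1(X,\Lambda^b)^*\to U$ is surjective. The diagonal matrix with entries $e_i$ defines an extension
$$
0\to(\Lambda^a)^{\oplus s}\to\sE_{a,b}\to(\Lambda^{a-b})^{\oplus s}\to0 ,
$$
which is semistable of slope zero.

\begin{lemma}\label{lem:nagata}
Let $m\geq1$. We have $\Hom(\Lambda^w,S^m\sE_{a,b})\neq0$ if and only if $w=am-bd$, where $d\geq 0$ is the degree of a non-zero ternary form $f$ with $\sum_i\mult_{p_i}f\geq sd-m$.
\end{lemma}

\begin{proof}
Locally $\sE_{a,b}$ has a frame $x_1,\dots,x_s,y_1,\dots,y_s$, where the $x_i$ span the subbundle. Up to the transition functions of the powers of $\Lambda$, two such frames differ by a substitution $y_i\mapsto y_i+t_ix_i$, where $t$ takes values in $U$. The filtration of $S^m\sE_{a,b}$ by the degree in $y$ has quotients $\Lambda^{am-bd}\otimes A_d$, where $A_d$ is the space of polynomials of bidegree $(m-d,d)$ in $(x,y)$. So a non-zero $U$-invariant $F\in A_d$ defines a non-zero map $\Lambda^{am-bd}\to S^m\sE_{a,b}$.

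Conversely, $H^0(X,\Lambda^k)=0$ for $k\neq0$. Hence the leading term of a non-zero map $\Lambda^w\to S^m\sE_{a,b}$ is a constant $F\in A_d$, and $w=am-bd$. The obstruction to lifting $F$ one step in the filtration is
$$
\sum_i e_i\otimes x_i\frac{\partial F}{\partial y_i}\in H^1(X,\Lambda^b)\otimes A_{d-1}.
$$
It vanishes, so $F$ is $U$-invariant by the choice of the $e_i$.

The action preserves the degree $k_i$ in each pair $(x_i,y_i)$, and it translates the variables $y_i/x_i$. So an invariant in $A_d$ of multidegree $(k_i)$ has the form
$$
x_1^{k_1}\cdots x_s^{k_s}\,f\Big(\sum_i\frac{y_i}{x_i}\,p_i\Big),
$$
with $f$ a form of degree $d$. Such an expression is a polynomial if and only if $k_i\geq d-\mult_{p_i}f$ for all $i$. Integers $k_i$ with this property and $\sum k_i=m$ exist exactly under the stated inequality.
\end{proof}

Let $\sigma$ be the supremum of $\sum_i\mult_{p_i}f/\deg f$ over all non-constant forms $f$. Taking powers of forms, we see that the ratios $m/d$ allowed by the lemma are dense in $[s-\sigma,\infty)$. The stable reflexive subsheaves of slope zero of $S^m\sE_{a,b}$ are powers of $\Lambda$, and $\delta(\Lambda^w)=2w^2$. Theorem \ref{thm:semistable} therefore gives
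\begin{equation}\label{eq:seshadri}
\sE_{a,b}\text{ is pseudoeffective}\iff b/a\geq s-\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nagata}]
Take $s=16$ very general points. A dimension count gives, for every $k$, a form of degree $4k+1$ with multiplicity at least $k$ at each point. So $\sigma\geq4$, and $\sE_{1,12}$ is pseudoeffective by \eqref{eq:seshadri}. The bundle
$$
\sE:=\sE_{1,12}\oplus\Lambda^{160}
$$
is then pseudoeffective and semistable, and its determinant is trivial.

A non-zero section of a positive symmetric power of $\sE$ would give a non-zero map $\Lambda^{-160l}\to S^m\sE_{1,12}$ with $l\geq0$ and $m\geq1$. By Lemma \ref{lem:nagata} there would be a form $f$ of degree $d$, where $12d=m+160l$, such that
$$
\sum_i\mult_{p_i}f\geq16d-m\geq4d>0 .
$$
This contradicts Nagata's theorem \cite{Nag59} that $\sum_i\mult_{p_i}f<4\deg f$ for sixteen very general points and every non-constant form $f$. Since $X$ is simply connected, unitary flat sheaves are trivial, and the last assertion follows.
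\end{proof}

\begin{remark}\label{rem:nagata}
For $s\geq10$ very general points, with $s$ not a square, Nagata's conjecture states that $\sigma\leq\sqrt s$. By \eqref{eq:seshadri} it holds if and only if none of the bundles $\sE_{a,b}$ with $b/a<s-\sqrt s$ is pseudoeffective.
\end{remark}

\end{document}
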